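\documentclass[a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ASTZ}{\mathcal{AST\!Z}}
\newcommand{\CSSPP}{\mathcal{CSSPP}}

\usepackage[colorlinks]{hyperref}

\begin{document}

\title{A Direct Bijection Between Integer Partitions and\\ a Class of Alternating Sign Trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"ongesberg constructed bijections between alternating sign trapezoids whose left half contains a single column of sum $1$ and one-row column strict shifted plane partitions. They preserve three statistics, one of which is the number of $-1$s. We give a simpler proof of this result and of the accompanying enumeration formula. Both families are encoded by binary words, and one word is turned into the other by three unique factorisations. Nonintersecting paths, determinants, and iterated path switching are not needed.
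\end{abstract}

\section{Introduction}

Mills, Robbins, and Rumsey \cite{MRR83} conjectured that the $-1$s of alternating sign matrices are distributed like the special parts of descending plane partitions. Relations of this kind have turned out to be hard to explain bijectively; see Fischer and Konvalinka \cite{FK} for a bijective proof of the unrefined relation and the preprint of Schlosser \cite{Sch} for a recent approach to the refined one.

A parallel relation links the alternating sign trapezoids (ASTZs) of Ayyer, Behrend, and Fischer \cite{ABF20} to column strict shifted plane partitions (CSSPPs). Fischer \cite{Fis19} proved it with three statistics, and H\"ongesberg \cite{Hon22} added the number of $-1$s as a fourth. These proofs are computational. For CSSPPs with one row, H\"ongesberg \cite{Hon21} then found bijections that respect all the statistics. The aim of this paper is a simpler proof of that result. We keep the notation of \cite{Hon21}.

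\begin{definition}
Let $n\ge1$ and $l\ge2$. An \emph{$(n,l)$-ASTZ} has $n$ centred rows, of lengths $2n+l-2,2n+l-4,\dots,l$ from top to bottom, with entries in $\{-1,0,1\}$. Along every row and column, the nonzero entries alternate. All row sums are $1$, no column has $-1$ as its highest nonzero entry, and the $l-2$ middle columns have sum $0$.

Every column thus has sum $0$ or $1$ and is called a \emph{$0$-column} or a \emph{$1$-column} accordingly. A \emph{$10$-column} is a $1$-column with bottom entry $0$.
\end{definition}

The first $n$ columns form the \emph{left half} and have the positions $-n,\dots,-1$. The last $n$ columns form the \emph{right half} and have the positions $1,\dots,n$. The statistics on an ASTZ $A$ are
\begin{align*}
\mu(A)&\coloneqq\#\text{ entries $-1$},\\
p(A)&\coloneqq\#\text{ $10$-columns in the left half},\\
q(A)&\coloneqq\#\text{ $10$-columns in the right half}.
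\end{align*}
The entries of $A$ add up to $n$. So if the left half contains just one $1$-column, say at position $-i$, then the right half contains just one $0$-column, say at position $j$. We write $\ASTZ_{n,l}^{i,j}$ for the set of these arrays. Figure~\ref{fig:example} shows our running example.

\begin{figure}[htb]
\[
\begin{array}{ccccccccccccc}
0&0&0&0&0&0&0&0&0&0&1&0&0\\
 &0&0&0&0&0&0&0&0&1&-1&1& \\
 & &0&0&0&0&0&0&0&0&1& & \\
 & & &0&1&0&0&0&0&0& & & \\
 & & & &0&0&0&0&1& & & & \\
 & & & & &0&0&1& & & & &
\end{array}
\]
\caption{An element of $\ASTZ_{6,3}^{2,6}$ with $\mu=p=q=1$.}
\label{fig:example}
\end{figure}

\begin{definition}
Let $k\ge1$ and $1\le j\le n$. A \emph{CSSPP of class $k$ with one row and $j$ parts} is an integer partition $\lambda=(\lambda_0\ge\lambda_1\ge\dots\ge\lambda_{j-1}\ge1)$ with $\lambda_0=j+k$. These partitions form the set $\CSSPP_{n,k}^{j}$. For $1\le d\le k$, their statistics are
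\begin{align*}
\mu_d(\lambda)&\coloneqq\#\{t\mid 2\le\lambda_t\le t+k,\ \lambda_t\ne t+d\},\\
p_d(\lambda)&\coloneqq\#\{t\mid \lambda_t=t+d\},\\
q(\lambda)&\coloneqq\#\{t\mid \lambda_t=1\}.
\end{align*}
\end{definition}

We prove the following two theorems, which are the solution of Problem~4 and Theorem~5 in \cite{Hon21}.

\begin{theorem}\label{thm:bijection}
For all $l\ge2$, $1\le j\le n$, and $1\le d\le l-1$, there is an explicit bijection
\[
\bigcup_{i=1}^{n}\ASTZ_{n,l}^{i,j}\longrightarrow\CSSPP_{n,l-1}^{j}
\]
that takes the statistics $(\mu,p,q)$ to $(\mu_d,p_d,q)$.
\end{theorem}

\begin{theorem}\label{thm:enumeration}
Let $\mu,q\ge0$ and $p\in\{0,1\}$. The number of elements of $\ASTZ_{n,l}^{i,j}$ with statistics $(\mu,p,q)$ is
\begin{equation}\label{eq:formula}
\binom{j-i}{\mu+p+q}\binom{j+i+l-q-5}{\mu}-\binom{j-i-1}{\mu+p+q}\binom{j+i+l-q-4}{\mu}.
\end{equation}
\end{theorem}

To cover the boundary cases, we agree that $\binom a0=1$ for every integer $a$, except that a product in \eqref{eq:formula} is omitted if its first factor has a negative upper entry.

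Section~\ref{sec:words} translates both families into words. Section~\ref{sec:construction} contains the bijection, its inverse, and the enumeration. In Section~\ref{sec:remarks}, we observe that Theorem~\ref{thm:enumeration} on its own needs only Pascal's rule, and we compare our construction with earlier ones, in particular with \cite{Hon21} and with a bijection of Barnabei, Bonetti, Elizalde, and Silimbani \cite{BBES14}. The proofs do not rely on any cited result.

\section{Word representations}
\label{sec:words}

From now on, we put
\[
m=j-1,\qquad k=l-1,\qquad N=2m+k.
\]
All words are over the alphabet $\{0,1\}$. The \emph{height} of a word is its number of $0$s minus its number of $1$s. A \emph{ballot word} has no prefix of negative height, and a \emph{Dyck word} is a ballot word of height $0$. A word is \emph{positive} if all its nonempty prefixes have positive height. The empty word is both Dyck and positive. A \emph{return} of a ballot word is a letter $1$ that ends a prefix of height $0$. A \emph{peak} of a word is an occurrence of the factor $01$.

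\subsection{ASTZs as words}

The following word is the lattice path of \cite[Section~2.1]{Hon21}, read backwards. We derive it directly from the partial column sums.

\begin{proposition}\label{prop:ASTZ}
If $i>j$, then $\ASTZ_{n,l}^{i,j}$ is empty. Otherwise, it is in bijection with the ballot words of length $N$ with $j-i$ ones. The word of an ASTZ with statistics $(\mu,p,q)$ has $\mu+p+q$ peaks, $q$ returns, and last letter $p$.
\end{proposition}

\begin{proof}
Label the rows $y=j-n,\dots,j-1$ from top to bottom, and label the columns from right to left so that row $y$ occupies the columns $y,\dots,N-y$. The columns $y$ and $N-y$ end in row $y$. With $g=j-i$, the positions $j$ and $-i$ become the columns $0$ and $N-g$.

Let $A\in\ASTZ_{n,l}^{i,j}$. In each column, the entries in the rows $\le y$ add up to $0$ or $1$. Let $S_y$ be the set of columns where they add up to $1$, so that $|S_y|$ is the number of rows $\le y$. Of the columns that end in these rows, $S_y$ contains precisely the columns $c\le y$ with $c\neq0$ and, if $y\ge g$, the column $N-g$. If $g<0$, this makes $S_g$ too large. Hence $g\ge0$. The listed columns exhaust $S_y$ unless $0\le y<g$. In that case, there is exactly one further column $x_{y+1}\in S_y$, and it reaches row $y+1$.

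Put $x_0=0$ and $x_{g+1}=N-g$, and let $\varepsilon_c$ be the unit vector of column $c$. Comparing consecutive partial sums shows that row $y$ of $A$ is
\begin{equation}\label{eq:rows}
\varepsilon_{x_{y+1}}-\varepsilon_{x_y}+\varepsilon_y\quad\text{if }0\le y\le g,
\qquad\qquad \varepsilon_y\quad\text{otherwise}.
\end{equation}
Since $x_y\ge y$ and $x_{y+1}>y$, the first vector alternates if and only if $x_y\le x_{y+1}$. Therefore
\begin{equation}\label{eq:ballot}
x_1\le\dots\le x_g\le N-g\qquad\text{and}\qquad x_y\ge y\quad(1\le y\le g).
\end{equation}
Conversely, assume \eqref{eq:ballot}. Then the rows \eqref{eq:rows} fit into the trapezoid, alternate, and have sum $1$, and their partial sums are the indicator vectors of the sets $S_y$ just described. So they form an element of $\ASTZ_{n,l}^{i,j}$.

Let $w$ be the word with $g$ ones and $N-g$ zeros whose $y$th one has $x_y$ zeros to its left. The sequences \eqref{eq:ballot} give exactly the ballot words. The statistics can be read off \eqref{eq:rows}:
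\begin{itemize}
\item column $y\ne0$ of the right half ends in $0$ if and only if $x_y=y$, that is, the $y$th one is a return;
\item column $N-g$ ends in $0$ if and only if $x_g=x_{g+1}$, that is, $w$ ends in a one;
\item row $y$ contains a $-1$ if and only if $y<x_y<x_{y+1}$, that is, the $y$th one is followed by a zero and is not a return.
\end{itemize}
As $w$ has positive height, these three kinds of ones are disjoint, and together they are the last letters of the maximal runs of ones. As $w$ starts with $0$, there is one such run for each peak.
\end{proof}

In the running example, $(x_1,\dots,x_4)=(2,3,3,8)$ and $w=001011000001$.

\subsection{CSSPPs as words}

As in \cite[Section~2.2]{Hon21}, we cut the boundary of the partition into two pieces. Call $(X,Y)$ a \emph{balanced pair} if $X$ and $Y$ are words of lengths $m+k$ and $m$, respectively, and $X$ has as many ones as $Y$ has zeros. Since $k\ge1$, the word $X$ then contains a zero.

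\begin{proposition}\label{prop:CSSPP}
For each $1\le d\le k$, the set $\CSSPP_{n,k}^{j}$ is in bijection with the balanced pairs. If $\lambda$ corresponds to $(X,Y)$, then $X$ has $\mu_d(\lambda)+p_d(\lambda)+q(\lambda)$ ones, begins with $1^{q(\lambda)}0$, and has last letter $p_d(\lambda)$.
\end{proposition}

\begin{proof}
The part $\lambda_0=m+k+1$ is fixed and contributes to no statistic. Encode the other parts by the word with $m$ ones and $m+k$ zeros in which the $t$th one from the right has $\lambda_t-1$ zeros to its left. This one is at position $\lambda_t+m-t$. So the parts with $\lambda_t\le t+k$, of which there are $\mu_d+p_d+q$, give the ones among the first $m+k$ letters. Moreover, the letter at position $m+d$ is $p_d$, and the initial run of ones has length $q$.

Now exchange the letters at the positions $m+d$ and $m+k$. The initial run is not affected, since there are only $m$ ones in all. Cutting the result after $m+k$ letters gives $(X,Y)$. The pair is balanced exactly because $XY$ has $m$ ones, and each step is reversible.
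\end{proof}

The number of balanced pairs with statistics $(\mu,p,q)$ is
\begin{equation}\label{eq:product}
\binom{m}{\mu+p+q}\binom{m+k-q-2}{\mu}.
\end{equation}
Indeed, we choose the zeros of $Y$, and then the $\mu$ ones of $X$ between the prefix $1^q0$ and the last letter. If $\mu+p+q\le m$, that prefix reaches the last letter only for $k=1$, $q=m$, $\mu=p=0$. In this case there is a single pair, in agreement with $\binom{-1}{0}=1$.

\section{The construction}
\label{sec:construction}

It remains to match the ballot words of length $N$ having at most $m$ ones with the balanced pairs. We use the classical matching of brackets; compare \cite{GK76}.

\begin{lemma}\label{lem:brackets}
Every word has a unique factorisation
\begin{equation}\label{eq:brackets}
(B_11)\cdots(B_e1)\;B_{e+1}\;(0B_{e+2})\cdots(0B_h)
\end{equation}
with $0\le e<h$ and Dyck words $B_1,\dots,B_h$. Each of its peaks lies inside some $B_t$. The positive words of height $h$ are exactly the products $(0B_1)\cdots(0B_h)$, and this factorisation is unique as well.
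\end{lemma}

\begin{proof}
Regard $0$ as an opening and $1$ as a closing bracket. No unmatched $0$ precedes an unmatched $1$, and the unmatched letters separate Dyck words. This gives \eqref{eq:brackets}. Conversely, the displayed letters in any product \eqref{eq:brackets} are exactly the unmatched ones, which proves uniqueness. The two letters of a peak are matched with each other. Finally, a nonempty positive word is a $0$ followed by a ballot word, and the ballot words are the case $e=0$.
\end{proof}

\subsection{From ASTZs to CSSPPs}
\label{sec:forward}

Let $w$ be the word of an element of $\ASTZ_{n,l}^{i,j}$ with statistics $(\mu,p,q)$, and put $e=i-1$. Then $w$ has $m-e$ ones and $m+k+e$ zeros.

\medskip\noindent\textbf{Step 1: cut out the returns.}
Write
\begin{equation}\label{eq:w}
w=u_1\,(01^{r_1+1})\,u_2\,(01^{r_2+1})\cdots u_q\,(01^{r_q+1})\,u_{q+1},\qquad r_t\ge0,
\end{equation}
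where the factors in parentheses end in the $q$ returns. The words $u_1,\dots,u_q,u_{q+1}$ are positive, of heights $r_1,\dots,r_q,k+2e$. Put $\rho=r_1+\dots+r_q$. By Lemma~\ref{lem:brackets},
\begin{equation}\label{eq:u}
u_1u_2\cdots u_{q+1}=(0B_1)\cdots(0B_h),\qquad h=\rho+k+2e,
\end{equation}
where $u_1$ consists of the first $r_1$ blocks $0B_t$, $u_2$ of the next $r_2$ blocks, and so on.

\medskip\noindent\textbf{Step 2: change the separators.}
Let $v$ be the word \eqref{eq:brackets} formed from $e$ and $B_1,\dots,B_h$. In other words, delete the first displayed $0$ in \eqref{eq:u} and turn the next $e$ displayed $0$s into $1$s.

\medskip\noindent\textbf{Step 3: separate the zeros from the ones.}
A word without peaks has the form $1^b0^a$. So if $v$ has $s$ peaks, there are unique $a_t,b_t\ge0$ with
\begin{equation}\label{eq:v}
v=1^{b_0}0^{a_0}\,(01)\,1^{b_1}0^{a_1}\cdots(01)\,1^{b_s}0^{a_s}.
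\end{equation}
The image of $w$ is the pair
\begin{equation}\label{eq:XY}
\begin{aligned}
X&=1^q0\;\cdot\;0^{a_0}\,(10^{a_1})\cdots(10^{a_s}),\\
Y&=(1^{r_1}0)\cdots(1^{r_q}0)\;\cdot\;1^{b_0}\,(01^{b_1})\cdots(01^{b_s}).
\end{aligned}
\end{equation}

We check that this is a balanced pair with the right statistics. The word $v$ has $m+k-q-1$ zeros and $m-q-\rho$ ones, so $X$ and $Y$ have lengths $m+k$ and $m$. Moreover, $X$ begins with $1^q0$ and has $q+s$ ones, and $Y$ has $q+s$ zeros.

The word $w$ is a concatenation of the blocks $0B_t$ and the $q$ factors $01^{r_t+1}$. All of these begin with $0$, so no peak straddles two of them. The $B_t$ contain $s$ peaks altogether by Lemma~\ref{lem:brackets}. Hence $q+s$ is the number of peaks of $w$, which is $\mu+p+q$.

Finally, $w$ ends with the block $0B_h$. If $p=1$, then $B_h$ is nonempty, so the last zero of $v$ belongs to a peak and $X$ ends in $1$. If $p=0$, then $B_h$ is empty. Since $h\ge2e+1$, either $h=1$ and $v$ is empty, or $h\ge e+2$ and $v$ ends in $0$. In both cases $X$ ends in $0$.

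\medskip
In the running example, $e=q=r_1=1$, and the three steps read
\[
001\,(011)\,000001\;\longmapsto\;
\underline{0}\,01\,\underline{0}\,\underline{0}\,\underline{0}\,\underline{0}\,01\;\longmapsto\;
01\,\underline{1}\,\underline{0}\,\underline{0}\,\underline{0}\,01\;\longmapsto\;
(1010001,\;10010),
\]
with the separators underlined. The resulting partition is $(8,7,5,5,2,1)$ for $d=2$ and $(8,7,5,4,2,1)$ for $d=1$.

\subsection{From CSSPPs to ASTZs}

The inverse map uses the same formulas in the opposite order.

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Let $(X,Y)$ be any balanced pair. It has the form \eqref{eq:XY} in exactly one way: $X$ contains a zero and so determines $q$, $s$, and the $a_t$; then $Y$ has $q+s$ zeros and so determines the $r_t$ and the $b_t$.

Define $v$ by \eqref{eq:v}; its peaks are the $s$ displayed ones. By the lengths of $X$ and $Y$, it has $m+k-q-1$ zeros and $m-q-\rho$ ones, and hence height $\rho+k-1$. Lemma~\ref{lem:brackets} determines $e$ and $B_1,\dots,B_h$ from $v$. As the height of \eqref{eq:brackets} is $h-1-2e$, we obtain $h=\rho+k+2e$.

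We can therefore group the blocks $0B_1,\dots,0B_h$ into positive words $u_1,\dots,u_q,u_{q+1}$ of $r_1,\dots,r_q,k+2e$ blocks and define $w$ by \eqref{eq:w}. Each factor $u_t\,01^{r_t+1}$ is a Dyck word whose only return is its last letter. So $w$ is a ballot word whose returns are the $q$ displayed ones. It has $m-e$ ones and $m+k+e$ zeros; in particular, $i=e+1$ satisfies $1\le i\le j$.

By the uniqueness of the three factorisations, Steps 1--3 send this $w$ to $(X,Y)$. Every choice above was forced, so there is no other preimage. Propositions~\ref{prop:ASTZ} and~\ref{prop:CSSPP} and the check in Section~\ref{sec:forward} now give the theorem.
\end{proof}

\subsection{The enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:enumeration}]
By Proposition~\ref{prop:ASTZ}, we may assume $i\le j$. Let $0\le g<N/2$, and apply the bijection with $(g,N-2g)$ in place of $(m,k)$. By \eqref{eq:product}, the number of ballot words of length $N$ with statistics $(\mu,p,q)$ and \emph{at most} $g$ ones is
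\[
\binom{g}{\mu+p+q}\binom{N-g-q-2}{\mu}.
\]
Take this value at $g=j-i$ and, if $i<j$, subtract the value at $g=j-i-1$. Since $N=2j+l-3$, the result is \eqref{eq:formula}.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\subsection{The formula without the bijection}

A reader who wants only Theorem~\ref{thm:enumeration} can go straight from Proposition~\ref{prop:ASTZ} to the following induction. Let $F_p(a,b;\mu,q)$ count the ballot words with $a$ ones, $b\ge1$ zeros, last letter $p$, $q$ returns other than the last letter, and $\mu$ factors $10$ whose $1$ is not a return. It is $0$ if $\mu$ or $q$ is negative. We claim that, for $\mu,q\ge0$ and $b+p>a$,
\[
F_p(a,b;\mu,q)=\binom{a}{\mu+p+q}\binom{b-q-2}{\mu}-\binom{a-1}{\mu+p+q}\binom{b-q-1}{\mu},
\]
with the conventions of \eqref{eq:formula}. This is clear for $a=0$. For $a\ge1$, deleting the last letter gives
\begin{align*}
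F_1(a,b;\mu,q)&=F_0(a-1,b;\mu,q)+F_1(a-1,b;\mu,q)&&(b\ge a),\\
F_0(a,b;\mu,q)&=F_0(a,b-1;\mu,q)+F_1(a,b-1;\mu-1,q)&&(b\ge a+2),\\
F_0(a,a+1;\mu,q)&=F_1(a,a;\mu,q-1).
\end{align*}
The claimed expression satisfies the first recurrence by Pascal's rule in the first factors, and the second by Pascal's rule in the second factors. In the third, both sides agree term by term if $q\ge1$, and the two products on the left cancel if $q=0$. The claim follows by induction on $a+b$, and $(a,b)=(j-i,\,j+i+l-3)$ gives \eqref{eq:formula}.

\subsection{Comparison with other bijections}

Both theorems are due to H\"ongesberg \cite{Hon21}, as are the lattice path forms of the encodings in Section~\ref{sec:words} and the idea of discarding redundant data at the returns. The construction in \cite{Hon21} passes from osculating paths to a two-rowed array of left turns, and from there to a truncated pair of nonintersecting paths. This pair is counted by the Lindstr\"om--Gessel--Viennot lemma. It is then shifted and switched $i-1$ times before the two paths are reassembled. The inverse needs a switching loop to find $i$ and an insertion loop to restore the $q$ discarded entries, and the case $i=j$ is treated separately.

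Here we work with a single word until the last step. Changing $i-1$ letters at once replaces all the switches, and $i-1$ is recovered as the number of unmatched ones of $v$. The numbers $r_t$ say where the returns belong, so they are restored without a search. Bijectivity reduces to the uniqueness of \eqref{eq:brackets}, \eqref{eq:w}, and \eqref{eq:v}, and $i=j$ is no exception. We do not claim that our map coincides with one of those in \cite{Hon21}. A simple bijection based on the reflection principle is also described in \cite[Section~4.3]{Hon21}, following a suggestion of Fischer, but it does not preserve $\mu$.

The individual operations that we use are known. Step~2 is a move along a symmetric chain of Greene and Kleitman \cite{GK76}; see van Leeuwen \cite{vL} for a discussion of such direct maps and of iterated solutions of the ballot problem. Apart from the prefixes that record the returns, Step~3 is a variant of Foata's transformation \cite{Foa68}, in the closed form for binary words given by Sagan and Savage \cite[Section~2]{SS12}. Barnabei, Bonetti, Elizalde, and Silimbani \cite{BBES14} already composed these two operations to map ballot paths to partitions in a box, so that the number of peaks becomes the side of the Durfee square. The factorisation at the last peak before a return, which underlies Step~1, appears in Mortimer and Prellberg \cite{MP}. What we add is the way Step~1 fits the other two. Cutting out the returns raises the height by $\rho$, and this is exactly the height that the lengths of $X$ and $Y$ require once the $r_t$ are stored at the beginning of $Y$.

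\subsection{On a general bijection}

Like \cite{Hon21}, this paper gives no bijection for $l=1$ or for CSSPPs with several rows. With $r$ $1$-columns in the left half, the sets $S_y$ in the proof of Proposition~\ref{prop:ASTZ} have up to $r$ undetermined elements, and our encoding by a single word no longer applies.

\end{document}
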